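\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={15.5cm,23cm},centering]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\ISO}{\mathrm{ISO}(2,1)}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ee}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Chronology protection and scattering\\ of point particles in (2+1)-gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study any number of massive spinless particles coupled to (2+1)-gravity with zero cosmological constant, in an open universe with timelike total momentum. We prove that the maximal Cauchy development is causally geodesically complete unless particles collide. A collision requires a cluster whose $\ISO$-holonomy has vanishing spin, and is therefore excluded for almost every point of the moduli space. For collision-free systems this proves the assertion of Deser, Jackiw and 't~Hooft that closed timelike curves are never produced. We also prove that every collision-free solution is a scattering solution: the particles stop braiding after a finite time and separate at a linear rate, apart from clusters that are exactly static. Neither the masses nor the velocities are assumed to be small.
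\end{abstract}

\section{Introduction}

Three-dimensional gravity without cosmological constant can be written as a Chern--Simons theory with gauge group $\ISO$ \cite{Witten}. A system of point particles then determines a point in a moduli space of flat connections on a punctured surface. Meusburger and Sch\"onfeld \cite{MS} showed that gauge fixing turns the Poisson structure of this space into one governed by classical dynamical $r$-matrices; see \cite{MPS} for other values of the cosmological constant. They also found that these $r$-matrices change type where the holonomy around two particles stops being elliptic. This is the threshold at which the particles form a Gott pair, the basic time machine of the theory \cite{Gott}.

The use of the moduli space as a phase space, and all quantisations built on it, presuppose an answer to a dynamical question. Do regular initial data for $N$ particles evolve for all time, or can they reach a horizon beyond which there are closed timelike curves? Deser, Jackiw and 't~Hooft \cite{DJH84} asserted that moving spinless particles never produce such curves. After Gott's example they restricted the assertion to physical systems, with timelike total momentum \cite{DJH92}. It is the sharpest form of Hawking's chronology protection conjecture \cite{Hawking} in this model.

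The closest earlier result is due to Carroll, Farhi, Guth and Olum \cite{CFGO}. They showed that an open universe with timelike total momentum contains no Gott pair, and no subsystem with spacelike momentum. This rules out one mechanism, but gives no control of the evolution. Two-particle systems and stationary systems were treated in \cite{Waelbroeck,Kabat,MeSe93,BM}. The $N$-body evolution was formulated by 't~Hooft in terms of polygons \cite{tHooft}, and by Menotti and Seminara in a maximal slicing \cite{MeSe00}. The extensions of the classification of Mess \cite{Mess} to spacetimes with particles, such as \cite{BS}, concern compact Cauchy surfaces under restrictions on the cone angles or convexity assumptions. We know of no earlier proof of global existence for general open $N$-body data.

Our first result supplies one. Masses are measured by deficit angles, and the definitions are given in Section~\ref{sec:notation}.

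\begin{theorem*}
Let $\MM$ be an open universe with finitely many massive spinless particles and total mass less than $2\pi$. If no particles collide, then $\MM$ is causally geodesically complete. It is therefore inextendible, and no closed timelike curve arises from its initial data. A collision is possible only if the holonomy of some simple closed curve around two or more particles has vanishing spin. Such holonomies form a set of measure zero.
\end{theorem*}

The main part of this statement is local and holds for every spatial topology, including closed universes (Theorem~\ref{thm:local}). Our second result describes the motion at late times. By time reversal it applies to early times as well.

\begin{theorem*}
In a collision-free open universe the particles stop braiding after a finite time. They then fall into exactly static clusters, and different clusters separate at a linear rate. For almost every holonomy each cluster is a single particle.
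\end{theorem*}

Two ideas from earlier work enter the proofs. The first is the holonomy bound of \cite{CFGO}, which also underlies the compact character varieties of Deroin and Tholozan \cite{DT}. It applies only to simple loops. We combine it with the fact that light rays on an achronal surface never cross, so that the loops they form are simple. The second idea is that positive masses make the Lorentzian distance satisfy a convexity property of Toponogov type \cite{Harris}. Applied to incoming plane waves, this shows that the blueshift seen by a particle can only increase. We also use a variant of Geroch's volume time function \cite{Geroch}.

Section~\ref{sec:notation} fixes definitions and lists the facts from causality theory that we take as known. Section~\ref{sec:physics} explains the relation to the Chern--Simons description and is not needed for the proofs. Section~\ref{sec:local} shows that singularities in regions of mass below $2\pi$ come from collisions. Section~\ref{sec:global} proves completeness and the scattering theorem. Section~\ref{sec:outlook} lists what remains open.

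\section{Notations and conventions}\label{sec:notation}

Minkowski space $\RR^{2,1}$ carries the product $x\cdot y$ of signature $(+,-,-)$. We write $\HH$ for the hyperbolic plane of future unit timelike vectors, and $e_0=(1,0,0)$. The letters $c,C$ denote positive constants whose values may change from line to line.

For $0<m<2\pi$ let $P_m$ be the space with metric $dt^2-dr^2-r^2d\theta^2$, where $r\ge0$ and $\theta$ is taken modulo $2\pi-m$. A \textbf{spacetime with particles} is an oriented, time-oriented three-manifold $\MM$ containing $N$ lines, the particles. It is locally isometric to $\RR^{2,1}$ away from the lines and to $P_{m_i}$ along the $i$-th line. We always assume that $\MM$ is globally hyperbolic and is the maximal development of a connected spacelike Cauchy surface $S$.

We use the following standard facts \cite{BEE,BeSa,CBG}. Their proofs carry over to massive particles; see \cite{BBS,Brunswic} for causality theory in this setting.

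\begin{itemize}
\item[(C1)] There is a time function $s$ whose level sets $S_s$ are spacelike Cauchy surfaces, with $S_0=S$, and which are of the form $t=\mathrm{const}$ near the particles. There is a timelike vector field $X$ equal to $\partial_t$ near the particles. Its flow defines a projection $\pr:\MM\to S$ that maps the particles to marked points and is injective on achronal sets.
\item[(C2)] The sets $J^-(x)\cap J^+(S)$ are compact, and the limit curve theorem holds. The Lorentzian distance $d$ is finite, continuous and attained. Every point of $\partial I^\pm(x)$ is joined to $x$ by an achronal null geodesic. The boundary of the past of a future-inextendible causal curve is ruled by future-inextendible null geodesics.
\item[(C3)] Suppose that an open subset $U\subset S_s$, with a neighbourhood in $\MM$, embeds isometrically in $\RR^{2,1}$ or $P_m$, and that the image of $U$ is acausal. Then the domain of dependence of this image embeds in $\MM$.
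\end{itemize}

Since the cone angles are less than $2\pi$, a causal curve that passes through a particle without running along it can be made longer. Hence achronal null geodesic segments, which we call \textbf{rays}, meet the particles at most at their ends. The same holds for maximal timelike geodesics other than the particles themselves. We write $K_x=I^-(x)\cap S$.

\begin{lemma}\label{lem:convex}
Let $p$ be a point and $\gamma$ an affinely parametrised geodesic, both away from the particles. The function $d(p,\gamma(\sigma))^2-(\gamma'\cdot\gamma')\sigma^2$ is convex on intervals where $p\ll\gamma(\sigma)$. If $\xi$ is the displacement vector of a maximal geodesic from $p$ to $\gamma(0)$, then on such an interval containing $0$,
\[
d(p,\gamma(\sigma))^2\ge(\xi+\sigma\gamma'(0))^2 .
\]
The time-reversed statement also holds.
\end{lemma}

\begin{proof}
A maximal geodesic has a flat neighbourhood, and varying it there proves the inequality for small $\sigma$. The same applies at every other parameter value. A continuous function with a local affine lower support at each point is convex.
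\end{proof}

Developing $\MM$ into $\RR^{2,1}$ assigns a holonomy in $\ISO$ to each loop avoiding the particles. Suppose that the holonomy $h$ of a loop has as its linear part a non-trivial rotation about $U\in\HH$. Then $(h(x)-x)\cdot U$ is independent of $x$. It is the \textbf{spin} of the loop.

Let $D\subset S$ be a closed disc, identified with a round disc in the plane, whose boundary avoids the particles. The map $\pr$ identifies the future null directions at a point, and likewise the past ones, with the directions in the plane. Parallel transport along a path over $D$ therefore lifts canonically to a homeomorphism of $\RR$, the universal cover of the circle of directions. For a loop $\lambda$ we denote this lift by $g_\lambda$. Simple loops are oriented counterclockwise. A simple loop around the $i$-th particle alone is a \textbf{lasso}. Its lift is the rotation by $m_i$ about the transported velocity of the particle.

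\begin{definition}
The disc $D$ is \textbf{subcritical} if there are $\mu\in[0,2\pi)$ and a unit timelike vector $o$ at a base point $*\in\partial D$ such that $g_{\partial D}(\theta)=\theta+\mu$. Here $\theta$ is the angle in the rest frame of $o$.
\end{definition}

\begin{definition}
Let $0<\mu<2\pi$, $\beta=2\pi-\mu$ and $J\in\RR$. The spinning cone is the space with metric $dt^2-dr^2-r^2d\theta^2$, $r>0$, $\theta\in\RR$, and identification $(t,\theta)\sim(t+J,\theta+\beta)$. We call $\MM$ an \textbf{open universe} of mass $\mu$ if $S$ is a plane and the complement of a compact set in $S$ has a neighbourhood isometric to a neighbourhood of
\[
E=\{t=J\theta/\beta,\ r\ge r_0\},\qquad r_0>|J|/\beta,
\]
by an isometry taking $S$ to $E$.
\end{definition}

This is the usual meaning of an open universe with timelike total momentum \cite{DJH84,CFGO}. Every disc bounded by a large circle in $E$ is subcritical, with $o=\partial_t$.

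\begin{definition}\label{def:collision}
A set $I$ of at least two particles \textbf{collides} in the future if these particles have finite future length and there are loops $\lambda_n$ with the following properties.
\begin{enumerate}
\item The minimum of $s$ on $\lambda_n$ tends to infinity.
\item In the complement of the particles, all $\lambda_n$ are freely homotopic to one simple closed curve. This curve encloses exactly $I$, and its linear holonomy is a rotation.
\item The diameter of the developed image of $\lambda_n$, measured in the rest frame of this rotation, tends to zero.
\end{enumerate}
\end{definition}

The two ends of the developed image of $\lambda_n$ differ by its holonomy. Hence the curve in this definition has spin zero.

\section{Physics background and motivation}\label{sec:physics}

\subsection{Holonomies and gauge fixing}

Choose lassos around the $N$ particles of an open universe whose product encloses all of them. Their holonomies are rotations about $N$ timelike lines in $\RR^{2,1}$, and these lines, modulo Poincar\'e transformations, are coordinates on the moduli space. The rotation angle and the spin of a simple closed curve are the energy and the angular momentum of the enclosed cluster in its own rest frame. For a curve around two particles they are, up to reparametrisation, the two dynamical variables of the $r$-matrices in \cite{MS}.

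The holonomies are constants of motion. The motion itself consists of changes in the set of lassos that is adapted to the positions of the particles. Each time one particle passes behind another, the adapted lassos change by a braid, and one of the $N$ lines is rotated about another.

\subsection{Gott pairs and the evolution problem}

For two particles of masses $m_1,m_2$ and relative rapidity $\xi$, the energy $\mu_{12}$ is given by
\begin{equation}\label{eq:mass}
\cos\tfrac{\mu_{12}}2=\cos\tfrac{m_1}2\cos\tfrac{m_2}2-\sin\tfrac{m_1}2\sin\tfrac{m_2}2\cosh\xi .
\end{equation}
When the right-hand side falls below $-1$, the holonomy is a boost and the particles form a Gott pair. By \cite{CFGO} this cannot happen in an open universe.

Three difficulties remain. Non-simple loops can have boosts as holonomies even in an open universe. A cluster with non-zero spin is surrounded by a piece of a spinning cone, which has closed timelike curves at small radius, so one must show that the cluster never becomes too small for its spin. Finally, infinitely many braidings might accumulate, in finite time or in a bound orbit. The next two sections deal with these difficulties.

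\section{Light cones and singularities in subcritical regions}\label{sec:local}

Throughout this section $D\subset S$ is a subcritical disc.

\subsection{Holonomies of simple loops}

The first lemma is essentially the result of \cite{CFGO}. We include a proof in the form we need.

\begin{lemma}\label{lem:simple}
Let $\lambda$ be a simple loop in $D$ based at $*$ that encloses a non-empty set $I$ of particles. Then
\[
\theta<g_\lambda(\theta)\le\theta+\mu\qquad\text{for all }\theta .
\]
The map $g_\lambda$ is a rotation by an angle $\mu_\lambda\ge\sum_{i\in I}m_i$. Its centre lies within a distance of $o$ that depends only on $\mu$ and $\min m_i$. If $\lambda$ is written as a product of disjoint lassos, then $\mu_\lambda=\sum_{i\in I}m_i$ holds exactly when the centres of these lassos coincide.
\end{lemma}

\begin{proof}
The lift of a lasso moves every point of $\RR$ forward. The loop $\lambda$ is a product of lassos, and further lassos complete it to $\partial D$. This gives the two inequalities. It follows that $g_\lambda$ has no fixed direction, and so is a rotation by an angle in $(0,\mu]$.

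Multiply a partial product of angle $a$ by the next lasso, of angle $b$. The angle of the result is given by \eqref{eq:mass}, with $\xi$ the distance between the centres. As $b$ increases from $0$ to its value, the product remains a rotation by less than $2\pi$, so $a+b$ cannot reach $2\pi$. Hence the angle of the product is at least $a+b$, with equality only for $\xi=0$. Induction proves the statements on $\mu_\lambda$.

Finally, consider a rotation by an angle in $[\min m_i,\mu]$. Its largest displacement tends to $2\pi$ as its centre moves away from $o$. The upper inequality therefore bounds the centre.
\end{proof}

In particular, the velocity of a particle transported to $*$ along any simple path is at bounded distance from $o$.

\begin{lemma}\label{lem:bigon}
Suppose that two rays leave $x$ in directions $\theta^-<\theta^+$, end at the same point, and project to the boundary of a Jordan domain in $D$ containing the sector $(\theta^-,\theta^+)$. Let $g$ be the lift of the holonomy of this bigon, based at $x$. Then $g(\theta^-)>\theta^+$. In particular, the domain contains a particle.
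\end{lemma}

\begin{proof}
The tangent of each ray is parallel along it. Let $a^\pm$ be the total turning of the two projected rays, and let $\omega>0$ be the interior angle at the far vertex. The theorem of turning tangents gives $(\theta^-+a^-)-(\theta^++a^+)=\omega$. Transporting this inequality back along the second ray proves the claim. If a vertex lies on a particle, the holonomy is taken along a loop that passes the vertex on the inside.
\end{proof}

\subsection{Outer rays}

Let $x$ be a point and $H$ an acausal surface to its past or to its future. Let $B$ be the part of $I^\mp(x)$ between $x$ and $H$. We assume that $B$ is relatively compact and that the closure of $R=\pr(B)$ lies in the interior of $D$. The set $R$ is open and connected. Over each point of $\partial R$ there is a point of $H$ which is the end of a ray from $x$, and the interior of this ray projects into $R$.

Let $O$ be the component of $S\setminus\overline R$ that contains $\partial D$. A ray from $x$ to $H$ is \textbf{outer} if it ends over $\partial O$. The directions of the outer rays form a closed set $\Theta$, whose complementary intervals we call \textbf{gaps}.

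\begin{lemma}\label{lem:outer}
\leavevmode
\begin{enumerate}
\item The two rays bounding a gap form a bigon around at least one particle, and different gaps give bigons with disjoint interiors. There are at most $N$ gaps. All but finitely many outer rays are the only ray from $x$ to their endpoint.
\item Suppose that $x$ is not on a particle. Transport $o$ along a simple path in $D\cap O$ and then along an outer ray $\theta_0$, to a vector $o_x$ at $x$. Let $g_1,\dots,g_k$ be the holonomies of the bigons, in counterclockwise order from $\theta_0$. In the rest frame of $o_x$, all $g_a$ and all products $g_a\cdots g_1$ are bounded, and $|\Theta|\ge c$. The bounds depend only on $\mu$, $N$ and $\min m_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The projected rays neither cross one another nor enter $O$. If the rays bounding a gap had different ends, the part of $\partial O$ between these ends would have to be reached by rays inside the gap. So the ends coincide, and the bigon bounds a domain disjoint from $O$. These domains are disjoint and each contains a particle by Lemma~\ref{lem:bigon}. The same count bounds the number of outer rays that share an endpoint with another ray.

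2. After a small perturbation, the chosen path followed by the bigons $1,\dots,a$ and by the reversed path is a simple loop. The same holds for a single bigon. Lemma~\ref{lem:simple} gives the bounds, and it gives
\[
g_k\cdots g_1(\theta_0)\le\theta_0+\mu .
\]
By Lemma~\ref{lem:bigon}, each $g_a$ moves the beginning of the $a$-th gap beyond its end. Since the $g_a$ are uniformly Lipschitz,
\[
g_k\cdots g_1(\theta_0)\ge\theta_0+2\pi-C|\Theta| .
\]
Hence $|\Theta|\ge(2\pi-\mu)/C$.
\end{proof}

We now take $H=S$, so that $R=K_x$. To define $o_x$ we follow $\partial D$ and then a radial segment to a point of $\overline{K_x}$ farthest from the centre of $D$. A path that runs into a particle is pushed off it slightly. For $\theta\in\Theta$ let $k_\theta$ be the future tangent of the ray, normalised by $k_\theta\cdot o_x=1$. Let $l_\theta$ be the corresponding affine length and $z_\theta\in S$ the endpoint.

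\begin{lemma}\label{lem:area}
Let $Z$ be a compact subset of the interior of $D$. There are $c,C$ such that:
\begin{enumerate}
\item if $x$ is not on a particle, $s(x)\ge1$ and $K_x\subset Z$, then $l_\theta\ge c$ for all $\theta\in\Theta$;
\item $d(x,y)\le C$ whenever $x\in J^+(S)$ and $K_y\subset Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $n$ be the unit normal of $S$ and put $\omega_\theta=k_\theta\cdot n(z_\theta)$. The ray crosses the compact region over $Z$ between $S_0$ and $S_1$, so $l_\theta\omega_\theta\ge c_1$ for some $c_1>0$.

Consider the segments of affine length $c_1/(2\omega_\theta)$ that start at the points $z_\theta$. They sweep out a part of the light cone whose width is everywhere at least half its width on $S$. This part projects injectively into $Z$, with Jacobian bounded below. Hence $\partial O$ has bounded length.

Parallel transport along a path in $D$ changes the rapidity relative to $n$ by at most the integral of the norm of the second fundamental form. So the transport of $o$ along the radial segment and along $\partial O$ to $z_\theta$ has bounded rapidity relative to $n$. It differs from the transport of $o_x$ along the ray by one of the bounded products in Lemma~\ref{lem:outer}. Therefore $1/C\le\omega_\theta\le C$, and $l_\theta\ge c$.

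2. Move a point $x$ as in 1.\ by $\ee w$, where $w$ is a future unit timelike vector. Almost every outer ray has a flat neighbourhood and lies in the interior of $\Theta$. Its endpoint then moves into $O$ by $\ee\,(k_\theta\cdot w)/\omega_\theta+o(\ee)$ in the normal direction. The length element of $\partial O$ is $l_\theta\,d\theta$. So the lower right derivative of the increasing function $\operatorname{area}(K_x)$ is at least
\[
c\int_\Theta k_\theta\cdot w\;d\theta\ \ge\ c'\,w\cdot o_x\ \ge\ c',
\]
where we used $|\Theta|\ge c$. Along a maximal geodesic that avoids the particles, the length above $S_1$ is thus at most $\operatorname{area}(Z)/c'$. The length between $S_0$ and $S_1$ is bounded by compactness. Endpoints on particles are covered by the continuity of $d$.
\end{proof}

\subsection{Singularities come from collisions}

\begin{theorem}\label{thm:local}
Let $\MM$ be a spacetime with particles and $D\subset S$ a subcritical disc. Suppose that the past of a future-inextendible causal curve $\gamma$ meets $S$ in a relatively compact subset of the interior of $D$. Then some particles of $D$ collide, and the loops of Definition~\ref{def:collision} can be chosen in $I^-(\gamma)$.
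\end{theorem}

\begin{proof}
\textbf{1. A minimal past.}
Consider the sets $I^-(\gamma')\subset I^-(\gamma)$, where $\gamma'$ is a future-inextendible causal curve. All these curves can be started in one compact subset of $S$. By the limit curve theorem and Zorn's lemma, there is a minimal such set $W$. A particle meets $\partial W$ at most once. After replacing $S$ by a later slice, and moving $D$ along $X$, we may assume that no particle meets $\partial W\cap J^+(S)$.

Put $W_s=\overline W\cap S_s$. We claim:
\begin{equation}\label{eq:min}
\text{for every }x\in W,\quad W_s\subset I^+(x)\text{ for all large }s.
\end{equation}
Otherwise, causal curves from $S$ to points of $W_s\setminus I^+(x)$ accumulate on an inextendible causal curve in $\overline W$ whose past misses $x$. This contradicts minimality.

Let $O_s$ be the component of $S\setminus\pr(W_s)$ containing $\partial D$, and put $Z_s=S\setminus O_s$. The sets $Z_s$ are compact, connected and decreasing in $s$. So the set $I$ of particles in $Z_s$ is constant for $s\ge s_0$. We also have
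\begin{equation}\label{eq:filled}
y\in S_{s'},\quad \pr(y)\in Z_{s'},\quad 0\le s\le s'
\quad\Longrightarrow\quad \pr\bigl(I^-(y)\cap S_s\bigr)\subset Z_s .
\end{equation}
Indeed, a timelike curve from a point of $S_s$ over $O_s$ to $y$ stays outside $\overline W$. Its projection then avoids $\pr(W_{s'})$ and stays in $O_{s'}$. By \eqref{eq:filled} and Lemma~\ref{lem:area}, the particles in $I$ have finite future length.

\medskip\noindent\textbf{2. Points near $\partial W$ are at small distance from all of $W$.}
We claim:
\begin{equation}\label{eq:depth}
\text{if }p_n\in W\cap S\text{ converge to a point of }\partial W\text{ and }y_n\in W,\text{ then }d(p_n,y_n)\to0 .
\end{equation}
Fix $p\in W\cap S$. By Lemma~\ref{lem:area}, $d_*=\sup_Wd(p,\cdot)$ is finite. Given $0<\ee<d_*$, choose $x_1\in W$ with $d(p,x_1)>d_*-\ee$. The reverse triangle inequality shows that causal curves in $W\cap J^+(x_1)$ have length less than $\ee$. By \eqref{eq:min} this applies to all causal curves in $W$ above some slice $S_s$.

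Now take maximal geodesics from $p_n$ to $y_n$. Their parts below $S_s$ subconverge to a causal curve in $\overline W$ that starts on $\partial W$. Such a curve lies in the achronal set $\partial W$ and has length zero. By upper semicontinuity of length, $\limsup d(p_n,y_n)\le\ee$.

\medskip\noindent\textbf{3. Future rays near the top of $W$ are short.}
Let $z_0$ be a point of $W_0$ farthest from the centre of $D$, and let $\ell\subset\partial W$ be a future-inextendible null geodesic starting at $z_0$. By minimality $I^-(\ell)=W$. For $x\in\ell$, the segment of $\ell$ from $z_0$ to $x$ is an outer ray, and we use it to define $o_x$.

By Lemmas \ref{lem:outer} and \ref{lem:area}, there are two outer rays $\theta_1,\theta_2$ of $x$ at angle at least $c$, with $l_{\theta_j}\ge c$, each the only ray to its endpoint. Choose $p_j\in K_x$ very close to $z_{\theta_j}$ and away from the particles. Then choose $x'\in W$ on the flow line of $X$ through $x$, so close to $x$ that $p_j\ll x'$. We identify the tangent spaces at $x$ and $x'$. The displacement vector $\xi_j$ of a maximal geodesic from $p_j$ to $x'$ is as close as we wish to $l_{\theta_j}k_{\theta_j}$.

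Let $k$ be a future null vector at $x'$ with $k\cdot o_x=1$. For at least one $j$ we have $\xi_j\cdot k\ge c$. If $y\in W$ lies on a ray from $x'$ with tangent $k$, at affine distance $l$, then Lemma~\ref{lem:convex} gives
\[
d(p_j,y)^2\ge 2cl .
\]
As $x$ moves up $\ell$, the sets $K_x$ exhaust $W\cap S$, so the points $p_j$ approach $\partial W$. By \eqref{eq:depth} we obtain the following. For every $\ee>0$, if $x$ is late enough and $x'$ is close enough to $x$, then all future rays from $x'$ have affine length less than $\ee$ inside $W$.

\medskip\noindent\textbf{4. Small loops.}
Take such a point $x'$ with $s(x')\ge s_0$. By \eqref{eq:min} there is $s'$ with $W_{s'}\subset I^+(x')$. Each flow line through the compact set $W_{s'}$ meets $I^+(x')\cap W$. Hence, for $x''$ late on $\ell$ and small $\delta>0$, the set
\[
R=\pr\bigl(I^+(x')\cap\{d(\cdot,x'')>\delta\}\bigr)
\]
contains $\pr(W_{s'})$. It is contained in $Z_{s_0}$. We apply Lemma~\ref{lem:outer} to the future cone of $x'$ and the acausal surface $H=\{d(\cdot,x'')=\delta\}\subset W$.

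We first check that $o_x$ can serve as the frame in that lemma. The flow line through a point $q\in\ell$ leaves $W$ at $q$. So $\pr(q)$ can lie in $\overline R$ only if $s(q)\ge s(x')$. The simple path that defines $o_x$ therefore stays outside $\overline R$ until it is in a small flat ball around $x$. Inside this ball we may replace its last part by an outer ray of $x'$, without changing the parallel transport.

Let $\lambda$ be the loop in $H$ formed by the ends of the outer rays. Its projection lies in $Z_{s_0}$ and encloses $Z_{s'}$. It is therefore homotopic to the boundary of a disc neighbourhood of $Z_{s_0}$ that contains only the particles in $I$. This class does not depend on $\ee$.

The developed image of $\lambda$ consists of at most $N+1$ arcs. Each lies on a light cone whose apex is a developed image of $x'$, and the rest frames of these apexes differ by bounded transformations. By step 3, each arc is within $C\ee$ of its apex. Consecutive arcs share an endpoint, so the whole image has diameter at most $C\ee$. If $I\ne\emptyset$, the rest frame of the holonomy of $\lambda$ is at bounded distance from $o_x$ by Lemma~\ref{lem:simple}. If $|I|\ge2$, we have thus verified Definition~\ref{def:collision}.

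\medskip\noindent\textbf{5. The case $|I|\le1$ is impossible.}
If $I=\{i\}$, let $\gamma'$ be the $i$-th particle and let the model be $P_{m_i}$. If $I=\emptyset$, let $\gamma'$ be a timelike curve with past $W$ and let the model be $\RR^{2,1}$. Put $W'=I^-(\gamma')$.

For $x\in\gamma'$ above $S_{s_0}$, apply Lemma~\ref{lem:outer} with $H=S_{s_0}$. By \eqref{eq:filled} we have $R\subset Z_{s_0}$, and $Z_{s_0}$ contains no other particle. So there are no gaps and $R$ is a disc. The fundamental group of $B$ minus the particles is trivial or generated by a meridian, and every point of $B$ is joined to $x$ by a geodesic. Hence the exponential map at $x$ identifies $B$ with the part of a past light cone in the model that lies above a spacelike disc. As $x$ moves along $\gamma'$, these identifications combine to an isometric embedding $\iota$ of $W'\cap\{s>s_0\}$ in the model.

Fix $s_1>s_0$. The map $\iota$ extends as a local isometry to a neighbourhood of the compact set $A=\overline{W'}\cap S_{s_1}$. In particular $\iota(A)$ is bounded. Therefore $\iota(\gamma')$ has a future endpoint $q$, and $\iota(A)$ is a spacelike disc spanning the past light cone of $q$.

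If two points of $A$ had the same image, then so would two distinct points of $W'$ just below them. So $\iota$ is injective on $A$, and hence on a neighbourhood of $A$ in $\MM$. For a small neighbourhood $U$ of $A$ in $S_{s_1}$, the surface $\iota(U)$ is acausal, and its domain of dependence contains $q$ in its interior. By (C3), $\gamma'$ has an endpoint in $\MM$. This is a contradiction.
\end{proof}

\section{Completeness and scattering in open universes}\label{sec:global}

In this section $\MM$ is an open universe.

\subsection{Incoming plane waves}

For $\varphi\in\RR$ put $k_\varphi=(1,-\cos\varphi,-\sin\varphi)$. A lift $(t,r,\theta)$ of a point $z\in E$ defines a point $\hat z=(t,r\cos\theta,r\sin\theta)$ of $\RR^{2,1}$, with $\hat z\cdot k_\varphi=t+r\cos(\theta-\varphi)$. Define
\[
f_\varphi(z)=\max_{|\theta-\varphi|\le\pi/2}\bigl(\hat z\cdot k_\varphi-J\varphi/\beta\bigr),
\]
where the maximum runs over the lifts of $z$ in the indicated range, and is $-\infty$ if there is none. Fix $v_0>r_0+|J|\pi/\beta$. For $x\in I^+(S)$ set
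\[
V(x,\varphi)=\max\Bigl(v_0,\ \sup_{K_x\cap E}f_\varphi\Bigr).
\]
This is the phase at $x$ of a plane wave arriving from the direction $\varphi$. The function $V$ is continuous, $\beta$-periodic in $\varphi$, and non-decreasing along future causal curves. The sets $K_x$ stay bounded exactly when $\max_\varphi V(x,\varphi)$ does.

If the supremum is at least $v_0$, it is attained at a point $z\in\partial K_x$ and a lift with $r>r_0$ and $|\theta-\varphi|<\pi/2$. We call a ray from such a point $z$ to $x$ a \textbf{$\varphi$-ray}, and $z$ its foot. Developing along it, starting from $\hat z$, gives a point $\hat x\in\RR^{2,1}$. If $x$ is on a particle, it also gives a velocity $\hat u\in\HH$. Limits of $\varphi$-rays, as $x$ and $\varphi$ vary, are again of this type.

\begin{lemma}\label{lem:waves}
\leavevmode
\begin{enumerate}
\item A $\varphi$-ray has developed direction $k_\varphi$, and
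\[
V(x',\varphi')\ge\hat x'\cdot k_{\varphi'}-J\varphi'/\beta
\]
for $(x',\varphi')$ near $(x,\varphi)$, with equality at $(x,\varphi)$. If $x$ is on a particle, $x'$ is taken on the same particle. In particular, $V(\cdot,\varphi)$ is convex along particles and along geodesics that avoid them.
\item For $x$ on a particle, all velocities $\hat u$ lie within a distance $C$ of $e_0$. As $\varphi$ runs through a period, they take at most $N_1$ values. The constants $C$ and $N_1$ are independent of $x$.
\item For $x$ not on a particle, there is a future unit timelike vector $o_x$ with $o_x\cdot k\le C$ for the tangents $k$ at $x$ of all $\varphi$-rays. Here $k$ is normalised to develop to $k_\varphi$, and $C$ is independent of $x$ and $\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Near the foot, $K_x$ contains the trace of the past of a point on the ray, and it lies in $\{f_\varphi\le V(x,\varphi)\}$. So the tangent of the ray and $k_\varphi$ restrict to positively proportional covectors on $S$. A future null covector is determined by its restriction to a spacelike plane, which gives the direction. Varying the ray in its flat neighbourhood gives the inequality. Convexity follows as in Lemma~\ref{lem:convex}.

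2. and 3. Prolong each ray from its foot to infinity along a radial line of $E$. The function $f_\varphi$ increases along this line, so the line avoids $\overline{K_x}$. The prolonged rays project to simple paths from infinity to $\pr(x)$, which are disjoint except at $\pr(x)$.

For $x$ on a particle, Lemma~\ref{lem:simple} bounds $\hat u$. Two of the paths are homotopic, with their ends sliding in $E$, unless there are particles on both sides between them. So there are at most $N$ classes. Each class gives a bounded number of vectors $\hat u$, one for each lift of the foot with $-\pi/2\le\theta\le\beta+\pi/2$.

For $x$ not on a particle, let $o_x$ be the transport of $e_0$ along one of the paths. Any two paths close up to a simple loop, whose linear holonomy is bounded by Lemma~\ref{lem:simple}. Since $e_0\cdot k_\varphi=1$, this proves 3.
\end{proof}

\subsection{Completeness}

\begin{theorem}\label{thm:complete}
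Let $\MM$ be an open universe without a future collision. Then every particle has infinite future length, and every causal geodesic is future complete unless it ends on a particle. If there is no past collision either, $\MM$ is inextendible as a spacetime with particles.
\end{theorem}

\begin{proof}
Every bounded subset of $S$ lies in a subcritical disc. By Theorem~\ref{thm:local}, the function $\max_\varphi V$ is unbounded on every future-inextendible causal curve.

By Lemma~\ref{lem:waves}, the closedness of the set of $\varphi$-rays and a partition of unity, there is a future timelike vector field $Y$ on $I^+(S)$ with the following properties. It equals $\partial_t$ near the particles, $Y\cdot Y\ge1$, and $Y\cdot k\le C$ for the tangents of all $\varphi$-rays. In flat charts $V(\cdot,\varphi)$ is convex, with subgradients generated by these tangents and by $0$. So it grows at rate at most $C$ along $Y$. It follows that the flow of $Y$ is future complete. In particular, the particles have infinite future length.

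Let $\gamma$ be a future-inextendible causal geodesic that avoids the particles. Choose $p=\gamma(0)$ so late that $V(p,\varphi)>v_0$ on an interval of directions $\varphi$. Then there are two rays to $p$, for directions $\varphi_1,\varphi_2$, with non-proportional tangents $k_1,k_2$.

Let $q_n$ be the image of $p$ under the flow of $Y$ for time $n$. Then
\[
d_n:=d(p,q_n)\ge n,\qquad V(q_n,\varphi_j)\le V(p,\varphi_j)+Cn .
\]
Let $w_n$ be the initial unit tangent of a maximal geodesic from $p$ to $q_n$. Convexity of $V$ along it gives $w_n\cdot k_j\le Cn/d_n\le C$. As $k_1+k_2$ is timelike, the vectors $w_n$ are bounded. By Lemma~\ref{lem:convex},
\[
d(\gamma(\sigma),q_n)^2\ge d_n^2-2\sigma d_n\,w_n\cdot\gamma'(0)
\]
as long as the left-hand side is positive. So there is $c>0$, independent of $n$, such that $\gamma$ remains in the compact set $J^+(p)\cap J^-(q_n)$ for $0\le\sigma<cn$. An inextendible causal curve leaves every compact set. Hence $\gamma$ is defined for all $\sigma\ge0$.

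Finally, a proper extension of $\MM$ would contain a timelike geodesic segment that avoids the particles and leaves $\MM$. It would be incomplete in $\MM$ in one of the two time directions.
\end{proof}

\subsection{The motion at late times}

Let $x_i(\tau)$ be the $i$-th particle parametrised by proper time, and put $V_i(\tau,\varphi)=V(x_i(\tau),\varphi)$. The slope of this convex function of $\tau$ is the blueshift with which the particle sees the wave. It increases when the particle passes behind other masses and the wave reaches it by a new route.

\begin{theorem}\label{thm:scattering}
Let $\MM$ be an open universe without a future collision. For $\varphi$ outside a set that is finite modulo $\beta$, there are vectors $U_i(\varphi)\in\HH$, locally constant in $\varphi$, with the following properties.
\begin{enumerate}
\item For large $\tau$, locally uniformly in $\varphi$, every $\varphi$-ray to $x_i(\tau)$ has $\hat u=U_i(\varphi)$. In particular, $V_i(\tau,\varphi)$ is eventually affine in $\tau$.
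\item The particles with a given value of $U_i(\varphi)$ form a static cluster. They are enclosed by a simple loop whose rotation angle is the sum of their masses and whose spin is zero.
\item If $U_i(\varphi)\ne U_j(\varphi)$, a signal from $x_i(\tau)$ to the $j$-th particle and back takes proper time at least $c\tau$ for large $\tau$.
\item For almost every $\varphi$ and all large $v$, there is exactly one $\varphi$-ray to each particle on the front $V(\cdot,\varphi)=v$. These $N$ rays are disjoint and depend continuously on $v$.
\end{enumerate}
\end{theorem}

The last statement says that braiding stops: there is a system of cuts from the particles to infinity that no particle crosses again.

\begin{proof}
\textbf{1. Linear growth.}
By Lemma~\ref{lem:waves}, $V_i$ is convex in $\tau$. Its slope is at most $C$, and at least $c$ wherever $V_i>v_0$. For a $\varphi$-ray put
\[
y=\hat x\cdot\partial_\varphi k_\varphi .
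\]
This quantity is constant along the ray and equals $r\sin(\theta-\varphi)$ at the foot, so $|y|\le C(1+\tau)$. The lower support function in Lemma~\ref{lem:waves} has first $\varphi$-derivative $y-J/\beta$. Its second derivative is $\hat x^0-\hat x\cdot k_\varphi\ge-C(1+\tau)$, because $\hat x^0$ is at least the time coordinate of the foot. Hence the functions $V_i(\tau,\cdot)/\tau$ are uniformly Lipschitz and uniformly semiconvex for large $\tau$.

For some $\varphi$ we eventually have $V_i>v_0$, and then $V_i$ grows at rate at least $c$. By the Lipschitz bound, $V_i\to\infty$ on an interval of fixed length around this direction. Repeating the argument covers all directions. Consequently
\[
V_i(\tau,\varphi)/\tau\longrightarrow h_i(\varphi)\in[c,C]
\]
uniformly in $\varphi$. For any $\varphi$-ray, the subgradient $\hat u\cdot k_\varphi$ lies between the difference quotients of $V_i$ over $[\tau/2,\tau]$ and $[\tau,2\tau]$. So it also converges uniformly to $h_i(\varphi)$.

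\medskip\noindent\textbf{2. The limit profile.}
Along a sequence of times, the at most $N_1$ values of $\hat u$ converge to a finite subset of $\HH$. For every $\varphi$ in a period, $h_i(\varphi)=U\cdot k_\varphi$ with $U$ in this subset. Since $h_i$ is continuous, there is a finite set of directions outside which
\[
h_i(\varphi)=U_i(\varphi)\cdot k_\varphi
\]
with $U_i$ locally constant. On an interval where $U_i$ and $U_j$ are constant, the functions $h_i'/h_i$ and $h_j'/h_j$ agree identically if $U_i=U_j$, and otherwise at finitely many points. We remove these points as well, and fix a compact interval $\Phi$ of remaining directions. Call the sets of particles with equal $U_i$ \emph{blocks}.

Semiconvexity and the smoothness of $h_i$ near $\Phi$ give $y/\tau\to h_i'(\varphi)$. For the rays to the $i$-th particle on the front $V(\cdot,\varphi)=v$ this means
\begin{equation}\label{eq:order}
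y/v\longrightarrow h_i'(\varphi)/h_i(\varphi)\qquad(v\to\infty),
\end{equation}
uniformly over $\varphi\in\Phi$ and over all such rays.

We also claim that there are $v_n\to\infty$ and $\varphi_n\in\Phi$ such that
\begin{equation}\label{eq:good}
\hat u\to U_i\quad\text{for all }i\text{ and all }\varphi_n\text{-rays to particle }i\text{ on the front }V(\cdot,\varphi_n)=v_n .
\end{equation}
Fix $\ee>0$. At time $\tau$ every ray satisfies $|(\hat u-U_i)\cdot k_\varphi|\le\eta(\tau)$, where $\eta(\tau)\to0$. For a fixed $\hat u$ at distance at least $\ee$ from $U_i$, this holds only on a set of directions whose measure tends to zero with $\eta$. There are at most $N_1$ values of $\hat u$. So the directions admitting a ray with such a $\hat u$ have measure tending to zero as $\tau\to\infty$. For fixed $\varphi$, the change of variable from $\tau$ to $v$ is uniformly bi-Lipschitz. By Fubini's theorem, the exceptional pairs $(v,\varphi)$ for all $N$ particles fill a proportion of $[v',2v']\times\Phi$ that tends to zero as $v'\to\infty$. This proves \eqref{eq:good}.

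\medskip\noindent\textbf{3. The holonomy of a block is eventually constant.}
Let $v$ be large and $\varphi\in\Phi$. The front $V(\cdot,\varphi)=v$ is achronal, since $V(\cdot,\varphi)$ increases strictly along timelike curves where it exceeds $v_0$. It contains all $\varphi$-rays that end on it. Two such rays cannot meet except at a common end, since a broken null curve can be made timelike. Their projections are therefore disjoint except at common ends.

The feet lie on the curve $f_\varphi=v$ in $E$, and the rest of each projected ray lies on the inner side of this curve. The quantity $y$ is a monotone parameter along the curve. If the curve closes up, it does so at a corner, which is not a foot, and we cut it there.

By \eqref{eq:order}, there is $v_1$ such that for $v\ge v_1$ the feet belonging to different blocks lie in disjoint arcs. For a block $b$, let $T_b$ be the union of all its projected rays and the arc between its extreme feet. The sets $T_b$ are compact, connected and pairwise disjoint, and each is joined to infinity by a radial line that avoids the others. Hence a simple loop that closely surrounds $T_b$ encloses exactly the particles of $b$.

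Let $G_b$ be the linear holonomy of this loop, expressed in the chart given by the lifts of the feet. For nearby $(v,\varphi)$, the set $T_b$ stays inside the same loop, because limits of $\varphi$-rays are $\varphi$-rays. So $G_b$ is locally constant, and therefore constant on $[v_1,\infty)\times\Phi$.

\medskip\noindent\textbf{4. Conclusion.}
Choose any one ray for each $i\in b$. Then $G_b$ is the product, in the order of the feet, of the rotations by $m_i$ about the velocities $\hat u$ of these rays. By \eqref{eq:good} and the constancy of $G_b$, it is the rotation by $\sum_{i\in b}m_i$ about the common value $U_i$. By the equality case of Lemma~\ref{lem:simple}, every choice of rays with $v\ge v_1$ and $\varphi\in\Phi$ must have $\hat u=U_i$ for all $i\in b$. This proves statement 1. A product of rotations about parallel lines has no translation along these lines, which gives statement 2.

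If $x_j(\tau')$ lies in the causal future of $x_i(\tau)$, then $V_j(\tau',\cdot)\ge V_i(\tau,\cdot)$, and so $\tau'/\tau\ge\max(h_i/h_j)-o(1)$. A round trip therefore multiplies $\tau$ by at least
\[
\max(h_i/h_j)\,\max(h_j/h_i)-o(1).
\]
The constant exceeds $1$ unless $h_i$ and $h_j$ are proportional, which forces $U_i=U_j$. This proves statement 3.

By statement 1 we have $V_i(\tau,\varphi)=h_i(\varphi)\tau+a_i(\varphi)$ for large $\tau$ and $\varphi\in\Phi$, with $a_i$ Lipschitz. Where $a_i$ is differentiable, all $\varphi$-rays to $x_i(\tau)$ have the same value of $y$. They then have the same foot and coincide. A unique ray depends continuously on its endpoint, and statement 4 follows.
\end{proof}

\subsection{Generic holonomies}

Call the holonomy of an open universe \textbf{resonant} if some simple closed curve around two or more particles has spin zero. This condition is independent of the choice of lassos.

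\begin{corollary}\label{cor:generic}
An open universe with non-resonant holonomy is causally geodesically complete, in the sense of Theorem~\ref{thm:complete}, and inextendible. Any two of its particles separate at a linear rate in the future and in the past. For given masses, the resonant holonomies have measure zero in the space of $N$-tuples of timelike lines.
\end{corollary}

\begin{proof}
Collisions and static clusters of two or more particles both have spin zero. The first two statements therefore follow from Theorems \ref{thm:complete} and \ref{thm:scattering} and their time reverses.

There are countably many simple closed curves, and changes of lassos act by diffeomorphisms on the space of $N$-tuples. So it suffices to consider the product of the first $k\ge2$ lassos, on the open set where its linear part is a non-trivial rotation. Let $U$ be the centre of this rotation, and let $R_1$ be the linear part of the first factor. Translating the first line by $a$ changes the spin by $U\cdot(1-R_1)a$. This is a non-zero linear function of $a$ unless $U$ is the direction of the first line, which happens only for a null set of velocities. The claim follows from Fubini's theorem.
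\end{proof}

\section{Outlook and conclusions}\label{sec:outlook}

In an open universe with timelike total momentum, the evolution of massive spinless particles can fail only through collisions. Whether a collision is possible is decided by the spins of simple closed curves, which are functions on the moduli space of flat $\ISO$-connections. For almost every point of that space, each universe with this holonomy exists for all time and describes a scattering process. Its simple holonomies also stay a definite distance below the Gott threshold at which the $r$-matrices of \cite{MS} change type.

Several questions are not settled here. The model does not prescribe what happens at a collision, and we have not shown that a collision is preceded by only finitely many braidings. Any rule that continues the solution to new regular data leaves the total mass unchanged, so our theorems apply to the continuation. We have also not bounded the number of braidings uniformly in the initial data. It is natural to ask for a bound that depends only on the masses and on $\mu$.

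For closed universes, Theorem~\ref{thm:local} shows that a collision-free singularity cannot have its past confined to a subcritical disc. It does not describe the singularities that occur beyond this threshold. There the expectation of 't~Hooft \cite{tHooft}, that a crunch precedes any closed timelike curve, remains to be proved.

Finally, Theorem~\ref{thm:scattering} attaches incoming and outgoing systems of lassos to almost every solution. These differ by a braid, which encodes the classical scattering map in terms of holonomies. Describing this map in the gauge-fixed variables of \cite{MS} would provide the classical limit that a quantum $N$-body scattering operator has to reproduce.

\begin{thebibliography}{99}\small

\bibitem{BBS} T.~Barbot, F.~Bonsante, J.-M.~Schlenker, Collisions of particles in locally AdS spacetimes I, II, Commun. Math. Phys. 308 (2011) 147--200 and 327 (2014) 691--735.

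\bibitem{BM} T.~Barbot, C.~Meusburger, Particles with spin in stationary flat spacetimes, Geom. Dedicata 161 (2012) 23--50.

\bibitem{BEE} J.~Beem, P.~Ehrlich, K.~Easley, \emph{Global Lorentzian Geometry}, 2nd ed., Marcel Dekker, 1996.

\bibitem{BeSa} A.~Bernal, M.~S\'anchez, Further results on the smoothability of Cauchy hypersurfaces and Cauchy time functions, Lett. Math. Phys. 77 (2006) 183--197.

\bibitem{BS} F.~Bonsante, A.~Seppi, On Codazzi tensors on a hyperbolic surface and flat Lorentzian geometry, Int. Math. Res. Not. (2016) 343--417.

\bibitem{Brunswic} L.~Brunswic, BTZ extensions of globally hyperbolic singular flat spacetimes, arXiv:1605.05530.

\bibitem{CFGO} S.~Carroll, E.~Farhi, A.~Guth, K.~Olum, Energy-momentum restrictions on the creation of Gott time machines, Phys. Rev. D 50 (1994) 6190--6206.

\bibitem{CBG} Y.~Choquet-Bruhat, R.~Geroch, Global aspects of the Cauchy problem in general relativity, Commun. Math. Phys. 14 (1969) 329--335.

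\bibitem{DT} B.~Deroin, N.~Tholozan, Supra-maximal representations from fundamental groups of punctured spheres to $\mathrm{PSL}(2,\RR)$, Ann. Sci. \'Ec. Norm. Sup\'er. 52 (2019) 1305--1329.

\bibitem{DJH84} S.~Deser, R.~Jackiw, G.~'t~Hooft, Three-dimensional Einstein gravity: dynamics of flat space, Ann. Phys. 152 (1984) 220--235.

\bibitem{DJH92} S.~Deser, R.~Jackiw, G.~'t~Hooft, Physical cosmic strings do not generate closed timelike curves, Phys. Rev. Lett. 68 (1992) 267--269.

\bibitem{Geroch} R.~Geroch, Domain of dependence, J. Math. Phys. 11 (1970) 437--449.

\bibitem{Gott} J.~R.~Gott, Closed timelike curves produced by pairs of moving cosmic strings: exact solutions, Phys. Rev. Lett. 66 (1991) 1126--1129.

\bibitem{Harris} S.~Harris, A triangle comparison theorem for Lorentz manifolds, Indiana Univ. Math. J. 31 (1982) 289--308.

\bibitem{Hawking} S.~Hawking, Chronology protection conjecture, Phys. Rev. D 46 (1992) 603--611.

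\bibitem{tHooft} G.~'t~Hooft, Causality in (2+1)-dimensional gravity, Class. Quantum Grav. 9 (1992) 1335--1348.

\bibitem{Kabat} D.~Kabat, Conditions for the existence of closed timelike curves in 2+1 gravity, Phys. Rev. D 46 (1992) 2720--2722.

\bibitem{MeSe93} P.~Menotti, D.~Seminara, Closed time-like curves and the energy condition in 2+1 dimensional gravity, Phys. Lett. B 301 (1993) 25--28.

\bibitem{MeSe00} P.~Menotti, D.~Seminara, ADM approach to 2+1 dimensional gravity coupled to particles, Ann. Phys. 279 (2000) 282--310.

\bibitem{Mess} G.~Mess, Lorentz spacetimes of constant curvature, Geom. Dedicata 126 (2007) 3--45.

\bibitem{MS} C.~Meusburger, T.~Sch\"onfeld, Gauge fixing and classical dynamical $r$-matrices in $\ISO$-Chern--Simons theory, arXiv:1203.5609.

\bibitem{MPS} J.~C.~Morales Parra, B.~Schroers, Classical dynamical $r$-matrices for the Chern--Simons formulation of generalised 3d gravity, arXiv:2403.02184.

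\bibitem{Waelbroeck} H.~Waelbroeck, Do universes with parallel cosmic strings or two-dimensional wormholes have closed timelike curves?, Gen. Rel. Grav. 23 (1991) 219--233.

\bibitem{Witten} E.~Witten, 2+1 dimensional gravity as an exactly soluble system, Nucl. Phys. B 311 (1988) 46--78.

\end{thebibliography}

\end{document}
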